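\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ext}{\mathcal Ext}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\ct}{\overset{+}{\otimes}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
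\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title{Gevrey solutions of irregular hypergeometric systems along convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Gevrey irregularity of the hypergeometric system of an affine monomial curve along any closed convex subanalytic subset of $\CC^n$. The computation holds for every holonomic system whose Fourier transform is supported on a curve. Along $\RR^n$ it gives the exact Gevrey orders of the smooth hypergeometric solutions. Part of the description extends to GKZ systems of any rank.
\end{abstract}

\section{Introduction}

This paper computes the Gevrey solutions of irregular hypergeometric systems along closed convex subsets of $X=\CC^n$. Along a complex hyperplane these solutions are formal series. Along $\RR^n$ they are smooth functions.

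Let $A=(a_1\;\cdots\;a_n)$ be a row of coprime integers with $0<a_1<\dots<a_n$, and let $Y=(x_n=0)$. Fern\'andez-Fern\'andez and Castro-Jim\'enez \cite{FC1} determined the cohomology of $\Irr^{(s)}_Y(\cM_A(\beta))$, the irregularity complex in the sense of Mebkhout \cite{Me}. It lies in degree $0$. Its stalk at $p\in Y$ has dimension $a_{n-1}$ if $s\ge a_n/a_{n-1}$ and $p_{n-1}\ne0$, and vanishes otherwise. The finitely many parameters left out in \cite{FC1} are covered in \cite{FC2}.

For matrices of higher rank, the slopes along coordinate subspaces were found in \cite{SW}. The generic stalks along coordinate hyperplanes were computed in \cite{FF} and \cite{BF}, and their dependence on $\beta$ is studied further in \cite{Ta}. These works all concern complex subspaces. In the real domain there are the comparison theorems of Komatsu \cite{Ko} and Honda \cite{Ho}, but we know of no computation for hypergeometric systems.

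The matrix $A=(1\;2\;6)$ shows that the real answer is different. Its only slope along $Y$ is $3$. For real $x$ consider
$$f_\theta(x)=\int_{e^{\ii\theta}}^{e^{\ii\theta}\infty}z^{-\beta-1}\exp(x_1z+x_2z^2+x_3z^6)\,dz ,$$
which solves the system modulo analytic functions wherever the integrand decays rapidly. On the ray $\theta=\pi/12$ the term $x_3z^6$ only oscillates, and $f_\theta$ is Gevrey of order $3$ on $x_2<0$. On the ray $\theta=\pi/4$ the term $x_2z^2$ oscillates too. Then $f_\theta$ is smooth on $x_1<0$, and its Gevrey index at the points of $Y$ turns out to be $6$.

The main result, Theorem \ref{main}, extends the theorem of \cite{FC1} in two ways. The hyperplane $Y$ becomes any closed convex subanalytic set $K$. The system $\cM_A(\beta)$ becomes any algebraic holonomic system whose Fourier transform is supported on an affine curve; the curve need not be monomial and the transform need not be regular. For every $1\le s\le\infty$ the irregularity lies in degree $0$, and the dimension of each stalk is obtained by counting arcs on a circle.

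For complex affine subspaces this count is a closed formula (Corollary \ref{complex}) which contains the theorem of \cite{FC1}. For $\cM_A(\beta)$ and $K=\RR^n$ we obtain the irregularity sheaf itself, with an explicit basis (Theorem \ref{real}). There can be up to $n-1$ real slopes, and they depend on the greatest common divisors of the $a_j$ and on the powers of $2$ dividing them. For a matrix of any rank $d$, Theorem \ref{gkz} gives a topological formula for every stalk along $K$, and vanishing both in degrees $\ge d$ and below an explicit Gevrey order. For $d\ge2$ we do not obtain a closed count.

Section 2 defines the irregularity along $K$ and expresses it in terms of sheaves. Subsection 3.1 applies the Fourier transform to that expression. Subsections 3.2, 3.3 and 3.4 treat affine curves, monomial curves along $\RR^n$, and arbitrary matrices.

We rely on the irregular Riemann--Hilbert correspondence of D'Agnolo and Kashiwara \cite{DK} and its complements by Kashiwara and Schapira \cite{KS}. Ito and Takeuchi \cite{IT} used these tools to study Fourier transforms of regular modules at generic singular points. Integrals like $f_\theta$ were related to the Gevrey series along $Y$ by Castro-Jim\'enez and Granger \cite{CG}.

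\section{Irregularity along a convex set}

Throughout, $K\subset X$ is closed, convex and subanalytic, and $p\in K$. We denote by $M$ a holonomic module over the Weyl algebra $A_n$ and by $\cM$ the associated $\cD_X$--module. For $1<s<\infty$ we put $k=1/(s-1)$. For $\ep>0$ we put
$$L_\ep=\{x\in K:|x-p|\le\ep\},\qquad B_\ep=\{x\in X:\dist(x,L_\ep)\le\ep\}.$$
The projection onto $K$ is $1$--Lipschitz, so $\dist(x,L_\ep)=\dist(x,K)$ when $|x-p|\le\ep$.

\subsection{Gevrey jets}

Let $\cG^s$ be the sheaf of smooth functions on $X=\RR^{2n}$ that locally satisfy $|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!^s$, and let $\cG^\infty=\cC^\infty$. Let $\cI^s\subset\cG^s$ consist of the functions that are flat on $K$.

\begin{definition}
Put $\cO_K(1)=\cO_X|_K$ and $\cO_K(s)=\{f\in\cG^s/\cI^s:\bar\partial f=0\}$ for $1<s\le\infty$. The irregularity of order $s$ of $\cM$ along $K$ is
$$\Irr_K^{(s)}(\cM)=\RR\mathcal Hom_{\cD_X}(\cM,\cQ_K(s)),\qquad \cQ_K(s)=\cO_K(s)/\cO_K(1).$$
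The values of $s$ at which it changes are the slopes of $\cM$ along $K$.
\end{definition}

\begin{remark}
By the extension theorems of Whitney and Bruna \cite{Br}, $\cO_K(s)$ is the sheaf of holomorphic Whitney jets of Gevrey order $s$ on $K$. For $K=Y$ it is the sheaf $\cO_{\widehat{X|Y}}(s)$ of \cite{FC1}. For $K=\RR^n$ it is the sheaf of Gevrey functions of order $s$ on $\RR^n$; these are the analytic functions if $s=1$ and the smooth ones if $s=\infty$.
\end{remark}

Let $\cJ^s$ be the sheaf of smooth functions such that, locally and for some $c>0$, every derivative is $O(\exp(-c\dist(x,K)^{-k}))$. Put $\cJ^\infty=\cI^\infty$. The next lemma is a form of Dyn'kin's pseudoanalytic extension \cite{Dy}. Its proof uses cut-off functions as in \cite{Br} and a gluing argument as in \cite{Du}.

\begin{lemma}\label{dolbeault}
For $1<s\le\infty$, the Dolbeault complex with coefficients in $\cJ^s_p$ has cohomology $\cQ_K(s)_p$ in degree $1$ and zero in the other degrees.
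\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $\cI^s_p$ and $\cJ^s_p$ have the same Dolbeault cohomology. Let $s<\infty$ and $\rho=\dist(\cdot,K)$. By Taylor's formula, $f\in\cI^s$ if and only if locally
\begin{equation}\label{flat}
|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!^s\exp(-c\rho^{-k})
\end{equation}
for some $C,c>0$. So $\cI^s\subset\cJ^s$. The Laplacian $\Delta$ is homotopic to zero on a Dolbeault complex. It therefore suffices to prove that $\Delta$ is bijective on $\cJ^s_p/\cI^s_p$.

Fix $\eta>0$. For $0<r\le1$ there is a function $\chi_r$, equal to $1$ on $|x|\le r/2$ and supported in $|x|\le r$, with
\begin{equation}\label{cutoff}
|\partial^\alpha\chi_r|\le C_\eta^{|\alpha|+1}|\alpha|!^s\exp(\eta r^{-k}).
\end{equation}
Indeed, for a decreasing positive sequence with $\sum d_j<r/2$, \cite[Th. 1.4.2]{H1} gives such a cut-off with $l$-th derivatives bounded by $C^l/(d_1\cdots d_l)$. Take $d_j=\delta\max(j,m)^{-s}$, with $m=\lceil\eta r^{-k}/s\rceil$ and $\delta$ small in terms of $\eta$, and use $\prod_{j\le l}\max(j,m)\le l!\,e^m$.

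Let $U_r$ be $\chi_r$ times the fundamental solution of $\Delta$, and let $V_r=\Delta U_r-\delta_0$. The $U_r$ are bounded in $L^1$. The function $V_r$ is supported in $r/2\le|x|\le r$. Since $r^{-l}\le C^l\,l!^{s-1}\exp(\eta r^{-k})$, it satisfies an estimate \eqref{cutoff} with $2\eta$ in place of $\eta$.

Let $f\in\cJ^s$ have small compact support, and take $\eta$ small compared with the constants $c$ that occur. A dyadic partition of unity gives $f=\sum f_r$, where $r$ runs over the powers of $1/2$ and $f_r$ is supported in $4r\le\rho\le16r$. Then $g=\sum U_r*f_r$ lies in $\cJ^s$, and $\Delta g-f=\sum V_r*f_r$ satisfies \eqref{flat}. This proves surjectivity. If $\Delta f\in\cI^s_p$, the identity
$$\partial^\alpha f=U_r*\partial^\alpha\Delta f-(\partial^\alpha V_r)*f,$$
used at the points with $\rho=2r$, gives \eqref{flat} for $f$ near $p$. This proves injectivity.

\emph{Step 2.} Let $f$ be a closed $(0,q)$--form with coefficients in $\cJ_p^s$. If $q=0$ then $f=0$. Suppose $q\ge2$. Fix a small $\ep$ and let $W_r=\{\dist(x,L_\ep)<r\}$, a convex open set. Call a family of forms indexed by small dyadic $r$ \emph{negligible} if, for some $c>0$, each derivative is $O(\exp(-cr^{-k}))$. For $s=\infty$ require $O(r^l)$ for all $l$ instead. The family $f|_{W_r}$ is negligible.

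Let $u_r$ be the solution of $\bar\partial u_r=f$ on $W_r$ of least $L^2$ norm. By H\"ormander's estimate \cite[Th. 2.2.3]{H2}, $\|u_r\|\le C\|f\|$ with $C$ independent of $r$. The formal adjoint of $\bar\partial$ kills $u_r$, and interior elliptic estimates lose only powers of $r$. So $u_r$ is negligible on $W_{r/2}$. In the same way $u_r-u_{r/2}=\bar\partial v_r$ on $W_{r/4}$, with $v_r$ negligible on $W_{r/8}$.

Choose $\zeta_r$ supported in $W_{r/8}$, equal to $1$ near $\overline{W}_{r/16}$, with $\partial^\alpha\zeta_r=O(r^{-|\alpha|})$. The forms $u_r-\bar\partial(\zeta_rv_r)$ on $W_{r/8}\setminus W_{r/16}$ glue to a primitive of $f$. Extended by zero to $L_\ep$, it has coefficients in $\cJ^s_p$.

\emph{Step 3.} The Dolbeault complex of $\cG^s$ resolves $\cO_X$, by the usual proof with Gevrey cut-offs. The long exact sequence of $\cI^s\subset\cG^s$ then identifies the cohomology in degree $1$ with $\cQ_K(s)_p$.
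\end{proof}

\subsection{Irregularity complex and enhanced sheaves}

\emph{Definable} means globally subanalytic, and we use the standard consequences of o-minimality \cite{DM}. In particular, a definable function of one variable is ultimately zero or asymptotic to a multiple of a rational power. Sets that involve irrational powers or logarithms belong to the o-minimal structure $\RR_{\rm an,exp}$, so they also have cell decompositions.

An \emph{enhanced sheaf} is here a bounded complex $F$ on $X\times\RR_t$, constructible for a finite definable partition, and unchanged by the convolution $\ct$ in $t$ with $\CC_{\{t\ge0\}}$. Its direct image with proper supports to $X$ is zero. Every enhanced sheaf is built by finitely many shifts and cones from the sheaves
$$E^w_S=\CC_{\{x\in S,\ t+w(x)\ge0\}},$$
with $S$ locally closed, $w$ continuous, and both definable. We say that $F$ \emph{represents} the enhanced ind-sheaf $\CC^{\rm E}\ct F$ on $\PP^n$, the formal direct limit of the translates of $F$ in $t$. Morphisms to this object are computed as the corresponding direct limit. Its dual is represented by the Verdier dual of $F$, with $t$ replaced by $-t$. For all this see \cite[\S\S4.7--4.9]{DK}.

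Let $U$ be a definable open set and $\varphi$ a continuous function on it. Let $\cS_\varphi(U)$ be the Fr\'echet space of smooth $f$ on $U$ such that each $e^\varphi\partial^\alpha f$ decreases faster than any power at $\partial U$ and at infinity. It does not change when a bounded function is added to $\varphi$. We use the following three results.

\begin{enumerate}
\item[(E1)] \cite[\S9]{DK} The enhanced solution complex $\Sol^{\rm E}(M)$ is represented by an enhanced sheaf, and its dual is $\DR^{\rm E}(M)[n]$. The functor $\Sol^{\rm E}$ commutes with inverse images, with tensor products and, up to the shift by the relative dimension, with proper direct images. For a regular module it is represented by $\Sol(M)\boxtimes\CC_{\{t\ge0\}}$, and for the meromorphic connection generated by $e^g$ by $E^{\re g}$. For a meromorphic connection on a curve with exponential factors $e^q$, its restriction to a small sector $S$ is represented by $\bigoplus_qE_S^{\re q}$.

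\item[(E2)] \cite[\S6]{KS} If $\varphi$ is definable, $\RHom^{\rm E}(E_U^\varphi,\cO^{\rm E})$ is naturally the Dolbeault complex of the distributions $u$ on $U$ with $e^{-\varphi}u$ tempered. These distributions form the dual of the nuclear space $\cS_\varphi(U)$. Here $\varphi$ is first replaced by a smooth definable function at bounded distance from it, which exists by \cite{VV}.

\item[(E3)] \cite[Cor. 1.3]{KS} Let $f:\PP^n\times\PP^1\to\PP^1$ be the projection and $H$ an enhanced ind-sheaf on the product. If ${\rm E}f_{!!}(\Sol^{\rm E}(M\boxtimes\cO_{\PP^1})\ct H)=0$, then $\RHom^{\rm E}(H,\DR^{\rm E}(M\boxtimes\cD_{\PP^1}))=0$.
\end{enumerate}

\begin{proposition}\label{stalk}
Let $F$ represent $\Sol^{\rm E}(M)$ and let $1<s\le\infty$. Put $\varphi=c\dist(\cdot,L_\ep)^{-k}$, or $\varphi=0$ if $s=\infty$. Then
$$\Ext^i(\cM,\cQ_K(s))_p\simeq\varinjlim_{\ep,c\to0}\ \varprojlim_{\kappa\to\infty}H_c^{i+2}\bigl(\{x\in B_\ep\setminus L_\ep,\ t>\varphi(x)+\kappa\},F\bigr).$$
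\end{proposition}

\begin{proof}
Put $C_\varphi(U)=\RHom_{A_n}(M,\cS_\varphi(U)^{0,\bullet})$, computed with a finite free resolution of $M$.

\emph{Step 1: $s$ rational or infinite.} Now $\varphi$ is definable. By (E2), the topological dual of $C_\varphi(U)$ is $\RHom^{\rm E}(E_U^\varphi,\DR^{\rm E}(M))[n]$. By (E1) and Verdier duality, its cohomology is the direct limit over $\kappa$ of the duals of $H_c^j(\{x\in U,\ t\le\varphi+\kappa\},F)$. This system is ultimately constant and finite-dimensional. So the differentials have closed range and we may dualize back. Since $F$ has zero direct image with proper supports to $X$, we obtain
\begin{equation}\label{weighted}
H^jC_\varphi(U)\simeq\varprojlim_\kappa H_c^{j+1}(\{x\in U,\ t>\varphi(x)+\kappa\},F),
\end{equation}
naturally in $U$ and $\varphi$. The same argument applies to $C_\varphi(U)/C_\varphi(U\setminus B_\ep)$, with $U\cap B_\ep$ on the right. Finally,
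$$\cJ^s_p=\varinjlim_{\ep,c}\ \cS_\varphi(X\setminus L_\ep)/\cS_\varphi(X\setminus B_\ep),$$
and Lemma \ref{dolbeault} gives the result.

\emph{Step 2: $s$ irrational, the right-hand side.} Fix $\ep$, and put $U=X\setminus L_\ep$ and $\rho=\min(\dist(\cdot,L_\ep),1)$. We shall prove that, in the limit $c\to0$, neither side of \eqref{weighted} changes when $c\rho^{-k}$ is replaced by $\rho^{-k_2}$, for rational $k_2>k$ close to $k$. All these weights are bounded on $X\setminus B_\ep$. So this shows that both sides of the proposition are the direct limits of their values at rational $s'<s$, and Step 1 finishes the proof.

Let $\Phi$ be the direct image with proper supports of $F|_{U\times\RR}$ under $(\rho,t)$. For $r\le r_0<1$, its cohomology is locally constant on and between the graphs of finitely many definable $\cC^1$ functions $t=b_l(r)$. Each $b_l'$ is zero or asymptotic to a multiple of $r^{-\mu-1}$, with $\mu$ rational. Choose rationals $0<k_1<k<k_2$ with no such $\mu$ in $[k_1,k_2]$, and put $\varphi_j=r^{-k_j}$. After shrinking $r_0$, no $b'_l(r)$ lies in $[\varphi_2'(r),\varphi_1'(r)]$.

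Let $\psi_1<\psi_2$ be functions on $(0,r_1)$, $r_1\le r_0$, which meet at $r_1$ and have derivatives in $[\varphi_2',\varphi_1']$. We claim that
\begin{equation}\label{wedge}
\RR\Gamma_c(\{r<r_1,\ \psi_1<t\le\psi_2\},\Phi)=0.
\end{equation}
The region is foliated by the graphs of $(1-\sigma)\psi_1+\sigma\psi_2$, for $0<\sigma\le1$. The difference between $b_l$ and such a function is strictly monotone. Its limit at $0$ is infinite, and neither this limit nor its value at $r_1$ depends on $\sigma$. So the graph of $b_l$ meets no leaf, or meets each leaf exactly once. The region is thus cut into pieces homeomorphic to $(0,1]$ or $\RR\times(0,1]$, and \eqref{wedge} follows.

Take $r_1$ small, $\psi_1=cr^{-k}+\kappa$, and $\psi_2$ equal to $\varphi_2$ plus a constant. Then \eqref{wedge} gives the assertion for the right-hand side of \eqref{weighted}.

\emph{Step 3: $s$ irrational, the left-hand side.} The argument is modelled on real interpolation. Regard $\varphi_1,\varphi_2$ as functions on $U$ through $\rho$. Put $\lambda_0=\varphi_2(r_0)-\varphi_1(r_0)$ and
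$$D=\{\lambda\in\CC:\re\lambda>\lambda_0,\ |\im\lambda|<1\},\qquad y=\re\lambda,\qquad \psi=\max(\varphi_1,\varphi_2-y).$$
By \eqref{wedge}, for every $y\ge\lambda_0$ and every real $\kappa$,
\begin{equation}\label{family}
\RR\Gamma_c(\{x\in U,\ \varphi_1+\kappa<t\le\psi+\kappa\},F)=0.
\end{equation}
These are the stalks of a sheaf representing the direct image in (E3), when $H$ is the kernel of $E^\psi_{U\times D}\to E^{\varphi_1}_{U\times D}$. By (E3), (E2) and duality, the inclusion $\cS_\psi(U\times D)\subset\cS_{\varphi_1}(U\times D)$ induces a quasi-isomorphism on $\RHom_{A_n}(M,(\cdot)^{0,\bullet})$, the Dolbeault complex being taken in $(x,\lambda)$.

Let $\tau=k/k_2<1$. Multiplication by the holomorphic function $\exp(-c\lambda^\tau)$ gives the same statement for the weights $W=\psi+cy^\tau$ and $W=\varphi_1+cy^\tau$. Taking the cone of $\partial_\lambda$, we may replace the Dolbeault complex of $D$ by its de Rham complex.

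For small $c$, integration over $D$ identifies this de Rham complex, up to a shift, with $\cS_{\inf_yW}(U)$. In the variable $\im\lambda$ this is the usual Poincar\'e lemma. In the variable $y$, the weight is $1$--Lipschitz, decreases up to a point $y^*(x)$ and then increases. Here $y^*=\max(\lambda_0,\varphi_2-\varphi_1)$ for the first weight and $y^*=\lambda_0$ for the second, so $y^*$ has polynomial growth. If $\int f\,dy=0$, the primitive $\int_{\lambda_0}^yf=-\int_y^\infty f$ lies in $\cS_W$: use the first expression for $y\le y^*+1$ and the second otherwise. Integration is also surjective. A preimage of $g(x)$ is $g(x)\chi(y-\tilde y(x))$, where $\chi\in\cC_c^\infty(0,1)$ has integral $1$ and $\tilde y$ is smooth and definable with $1<\tilde y-y^*<2$.

The infimum of the first weight is asymptotic to $c\rho^{-k}$. That of the second is $\varphi_1$ plus a constant. So $\varinjlim_cC_{c\rho^{-k}}(U)\to C_{\varphi_1}(U)$ is a quasi-isomorphism. By \eqref{weighted} and \eqref{family} with $y=\lambda_0$, so is $C_{\varphi_2}(U)\to C_{\varphi_1}(U)$. Hence so is $C_{\varphi_2}(U)\to\varinjlim_cC_{c\rho^{-k}}(U)$.
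\end{proof}

\section{Irregularity of hypergeometric systems}

Let $A$ be an integer $d\times n$ matrix of rank $d$, with columns $a_1,\dots,a_n$, and let $\beta\in\CC^d$. The hypergeometric module $M_A(\beta)$ is the quotient of $A_n$ by the left ideal generated by the binomials $\partial^u-\partial^v$ with $Au=Av$ and by the entries of $\sum_ja_jx_j\partial_j-\beta$.

\subsection{Preliminaries on the Fourier transform}

Let $N$ be the Fourier transform of $M$, that is, $M$ with $\xi_j=\partial_j$ and $\partial_{\xi_j}=-x_j$. Then $M$ is the direct image to $X$ of $N\otimes e^{\langle x,\xi\rangle}$, where $\langle x,\xi\rangle=\sum x_j\xi_j$.

For an enhanced sheaf $G$ on $\CC^n_\xi$ put $F=\RR\pi_!\lambda^{-1}G[n]$, where
$$\pi(x,\xi,t)=(x,t),\qquad\lambda(x,\xi,t)=(\xi,t+\re\langle x,\xi\rangle).$$
Let $T^i(G)$ be the right-hand side of Proposition \ref{stalk} for this $F$. It is a cohomological functor of $G$. Because of the limit in $\kappa$, it depends only on the object represented by $G$. By (E1), if $G$ represents $\Sol^{\rm E}(N)$ then $F$ represents $\Sol^{\rm E}(M)$, and so
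\begin{equation}\label{ExtT}
\Ext^i(\cM,\cQ_K(s))_p\simeq T^i(G).
\end{equation}

\begin{notation}\label{nota}
Put $H_\ep(\xi)=\max_{x\in L_\ep}\re\langle x,\xi\rangle$. Put $\omega_s(R)=R^{1/s}$ for $1\le s<\infty$, and $\omega_\infty(R)=\log R$. In all the statements below, $\ep>0$ is first taken small enough, and $R$ is then taken large enough in terms of $\ep$.
\end{notation}

\begin{lemma}\label{fourier}
Let $G=P\otimes E_S^w$, where $P$ is a definably constructible complex on $S\subset\CC^n_\xi$. Put
$$O_s=\{\xi\in S:\ |\xi|=R,\ \ w(\xi)+H_\ep(\xi)+\ep\,\omega_s(R)<0\}.$$
Then $T^i(G)\simeq H_c^{i+n}(O_s\setminus O_1,P)$. Moreover, $T^i$ vanishes on every enhanced sheaf supported over a bounded set.
\end{lemma}

\begin{proof}
For $s<\infty$ choose $c$ so that $\min_{r>0}(cr^{-k}+rR)=\ep R^{1/s}$. This makes $c$ a constant multiple of $\ep^{k+1}$. Put $t_0=\kappa+c\ep^{-k}$ and $r(t)=(c/(t-\kappa))^{1/k}$. For $s=\infty$ put $t_0=\kappa$ and $r(t)=0$. Write $h=w+H_\ep$. We must compute $H_c^{i+n+2}$, with coefficients in $P$, of the set of $(x,\xi,t)$ with $\xi\in S$ and
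$$t>t_0,\qquad r(t)<\dist(x,L_\ep)\le\ep,\qquad t+w(\xi)+\re\langle x,\xi\rangle\ge0 .$$
The fibre over $(\xi,t)$ is the difference of two nested compact convex sets. So the direct image with proper supports of the constant sheaf is the constant sheaf on the locus where only the larger set is nonempty:
$$t>t_0,\qquad t+h+r(t)|\xi|<0\le t+h+\ep|\xi|.$$
This locus is the difference of two nested open subsets of $S\times\RR$. Their fibres over $S$ are intervals, because $r(t)$ is convex. The direct image to $S$ is therefore $\CC_{\Lambda_\kappa}[-1]$, where
$$\Lambda_\kappa=\Bigl\{-t_0-\ep|\xi|\le h<-\inf_{t>t_0}\bigl(t+r(t)|\xi|\bigr)\Bigr\}.$$
These identifications respect the transition maps in $\ep$ and $\kappa$.

Over a bounded set, $\Lambda_\kappa$ and $\Lambda_{\kappa'}$ are disjoint once $\kappa'-\kappa$ is large. So a bounded part of $S$ contributes nothing to the limit in $\kappa$. This proves the last assertion. It also lets us restrict to $|\xi|>R$ and let $R\to\infty$, which replaces $H_c^{i+n+1}(\Lambda_\kappa,P)$ by $H_c^{i+n}(\Lambda_\kappa\cap\{|\xi|=R\},P)$.

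For $s<\infty$ and large $R$, the infimum above is $\kappa+\ep R^{1/s}$. For $s=\infty$ it is $\kappa$. In that case note that the cohomology of $\{|\xi|=R,\ h<y\}$ changes only when $y$ crosses one of finitely many definable functions of $R$. Each of them is bounded or grows like a positive power. So, for large $\kappa$, we may replace the infimum by $\kappa+\ep\log R$. In both cases, the two open sets whose difference we take lie between the sets $O_s,O_1$ for $2\ep$ and those for $\ep$. Hence $T^i(G)=\varinjlim_\ep H_c^{i+n}(O_s\setminus O_1,P)$.

It remains to see that this system stabilizes. For fixed $R$, the sets $O_s$ are the superlevel sets $\{f_R>\ep\}$ of a continuous function, and the family $f_R$ belongs to $\RR_{\rm an,exp}$. So $H_c^*(O_s,P)$ changes only at finitely many values $\ep_l(R)$, each of which has a limit in $[0,\infty]$ as $R\to\infty$. Below the least positive limit, the transition maps are isomorphisms for large $R$. The same holds for $O_1$.
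\end{proof}

\subsection{The case of an affine curve}

Assume that $N$ is supported on an algebraic curve. On each branch at infinity of this curve, $N$ is the direct image of a meromorphic connection. Choose $m\ge1$ and, for each branch, an $m$-to-one parametrization $\xi=\phi(z)$, meromorphic at $z=\infty$, such that the exponential factors $e^{q(z)}$ of the solutions of the connection have $q\in z\CC[z]$. Let $\Pi$ be the list of all pairs $(\phi,q)$, with multiplicities.

For $(\phi,q)\in\Pi$, let $\nu_s(\phi,q)$ be the number of connected components of
\begin{equation}\label{arcs}
\{z:\ |\phi(z)|=R,\ \ \re q(z)+H_\ep(\phi(z))+\ep\,\omega_s(R)<0\}.
\end{equation}
By o-minimality it does not depend on $\ep$ and $R$, chosen as in Notation \ref{nota}.

\begin{theorem}\label{main}
Let $M$ be a holonomic $A_n$--module whose Fourier transform is supported on a curve. Let $K\subset\CC^n$ be closed, convex and subanalytic, and let $1\le s\le\infty$. Then:
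\begin{enumerate}
\item[i)] $\Ext^i(\cM,\cQ_K(s))=0$ for all $i\ge1$.
\item[ii)] For every $p\in K$,
$$\dim\Ext^0(\cM,\cQ_K(s))_p=\frac1m\sum_{(\phi,q)\in\Pi}\bigl(\nu_s(\phi,q)-\nu_1(\phi,q)\bigr).$$
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $s>1$. Let $G$ represent $\Sol^{\rm E}(N)$. Cut the curve into a bounded part and finitely many rays and small open sectors at infinity. Then $G$ is a successive extension of its restrictions $G_S$ to these pieces. By Lemma \ref{fourier}, the bounded part does not contribute to $T^i(G)$.

On a ray or a sector $S$, (E1) allows us to replace $G_S$ by $\bigoplus_qE_S^{\re q}[1-n]$, using any of the $m$ lifts of $S$ to the $z$--plane. Lemma \ref{fourier} gives
$$T^i(G_S)\simeq\bigoplus_qH_c^{i+1}(O_s\setminus O_1,\CC),$$
where $O_s$ is formed with $w=\re q$. The sets $O_s$ have dimension at most one. So $T^i(G_S)=0$ for $i\ge1$, and i) follows from \eqref{ExtT}.

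By \eqref{ExtT}, $T^i(G)$ also vanishes for $i<0$. Thus $\dim T^0(G)$ is the Euler characteristic, which is additive over the pieces. Averaging over the lifts, it equals
$$\frac1m\sum_{\Pi}\bigl(\chi_c(\widetilde O_1)-\chi_c(\widetilde O_s)\bigr),$$
where $\widetilde O_s$ is the set \eqref{arcs}. On that set, the meromorphic function $q+\langle p,\phi\rangle$ has real part less than $-\ep\omega_s(R)$. So $\widetilde O_s$ is not the whole circle. It is a union of $\nu_s$ open arcs, and $\chi_c(\widetilde O_s)=-\nu_s$.
\end{proof}

Let $W$ be the complex span of $K-p$. For $(\phi,q)\in\Pi$, let $b$, $b'$ and $\ell$ be the pole orders at infinity of $\phi$, of the restriction $\phi|_W$, and of $g=q+\langle p,\phi\rangle$. A bounded function has pole order $0$. Note that $b'\le b$.

\begin{lemma}\label{count}
If $\ell>0$ and $\ell\ge\max(b',b/s)$, then $\nu_s=\ell$. Otherwise $\nu_s=0$, provided that $s=1$ or that $K=p+W$.
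\end{lemma}

\begin{proof}
Parametrize the curve $|\phi|=R$ by $\theta=\arg z$, and put $r=R^{1/b}$. If $\ell>0$, then $r^{-\ell}\re g$ converges in $\cC^1$ to $\re(\gamma e^{\ii\ell\theta})$, with $\gamma\ne0$. The difference $H_\ep(\xi)-\re\langle p,\xi\rangle$ is a nonnegative $\ep$--Lipschitz function of $\xi|_W$ that vanishes at $0$. Under the first hypothesis, the function in \eqref{arcs} therefore differs from $\re g$ by a term whose size and Lipschitz constant in $\theta$ are $O(\ep r^\ell)$. So it is negative on exactly $\ell$ arcs.

If $K=p+W$, the above difference equals $\ep\,|\xi|_W|$. In the remaining cases of the lemma, one of the two nonnegative terms dominates $\re g$, and \eqref{arcs} is empty.
\end{proof}

\begin{corollary}\label{complex}
If $K$ is a complex affine subspace, of any codimension, then
$$\dim\Ext^0(\cM,\cQ_K(s))_p=\frac1m\sum\ell,$$
where the sum runs over the pairs in $\Pi$ with $\max(b',b/s)\le\ell<b$.
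\end{corollary}

\begin{remark}\label{monomial}
Let $A=(a_1\;\cdots\;a_n)$ with $n\ge2$ and $0<a_1<\dots<a_n$ coprime, and let $M=M_A(\beta)$. After a monomial change of coordinates on $(\CC^*)^n$, one sees that $N$ is there the direct image of a regular connection of rank one under $\phi(z)=(z^{a_1},\dots,z^{a_n})$. So $m=1$ and $\Pi=\{(\phi,0)\}$, for every $\beta$.

For $K=Y$ we have $b=a_n$ and $b'=a_{n-1}$. Moreover $\ell=a_{n-1}$ if $p_{n-1}\ne0$, and $\ell<a_{n-1}$ otherwise. Theorem \ref{main} thus contains the theorem of \cite{FC1,FC2}.
\end{remark}

\begin{remark}
Convexity cannot be dropped from Theorem \ref{main} i). Take $M=M_{(1\;2)}(-1)$ and the smooth curve $Z=(x_2=x_1^3)$. By Corollary \ref{complex}, $\Irr^{(\infty)}_{\{0\}}(\cM)=0$. The formal solutions of $\cM$ along $Z$ are the holomorphic solutions of its derived restriction $\cM_Z$, and $\cM$ and $\cM_Z$ have the same formal solutions at $0$. Hence
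$$\Irr^{(\infty)}_Z(\cM)_0[1]\simeq\Irr^{(\infty)}_{\{0\}}(\cM_Z).$$
The solution $x_2^{-1/2}\exp(-x_1^2/(4x_2))$ restricts to $x_1^{-3/2}\exp(-1/(4x_1))$. So $\cM_Z$ is irregular, and $\Ext^1(\cM,\cQ_Z(\infty))_0\neq0$.
\end{remark}

\subsection{The case of a monomial curve along $\RR^n$}

Let $A$ and $\phi$ be as in Remark \ref{monomial}, and let $K=\RR^n$. Let $\Theta$ be the set of $\theta\in[0,2\pi)$ such that $\cos a_n\theta=0$ and $\cos a_j\theta\ne0$ for some $j$. Denote by $j(\theta)$ the largest such $j$. For $\theta\in\Theta$ put
\begin{gather*}
Y_\theta=\{x\in\RR^n:\ x_n=0,\ \ x_{j(\theta)}\cos(a_{j(\theta)}\theta)<0\},\\
f_\theta(x)=\int_{e^{\ii\theta}}^{e^{\ii\theta}\infty}z^{-\beta-1}e^{\langle x,\phi(z)\rangle}dz .
\end{gather*}

\begin{theorem}\label{real}
For all $\beta\in\CC$ and $1\le s\le\infty$,
$$\Irr^{(s)}_{\RR^n}(\cM_A(\beta))\simeq\bigoplus_{\theta\in\Theta,\ \ a_n/a_{j(\theta)}\le s}\CC_{Y_\theta}.$$
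The summand $\CC_{Y_\theta}$ is generated by the class of $f_\theta$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} the complex lies in degree $0$. We compute the dimension of its stalks and then show that the $f_\theta$ give a basis.

\emph{Step 1.} If $p_n\ne0$, Lemma \ref{count} gives $\nu_s=\nu_1$, so the stalk is zero. Let $p_n=0$. Then $\nu_1=0$. With $r=|z|$, so that $R\sim r^{a_n}$, the number $\nu_s$ counts the arcs on which
$$\Psi(\vartheta)=\sum_{l<n}p_lr^{a_l}\cos a_l\vartheta+\ep\Bigl(\sum_{l\le n}r^{2a_l}\cos^2a_l\vartheta\Bigr)^{1/2}+\ep\,\omega_s(R)$$
is negative. If $\Psi(\vartheta)<0$ then $\cos a_n\vartheta=O(1/r)$. So $\vartheta=\theta+\sigma$, with $\cos a_n\theta=0$ and $\sigma=O(1/r)$.

The second term of $\Psi$ is at least $\ep r^{a_n}|\sigma|/2$. It dominates those terms of the first sum for which $\cos a_l\theta=0$, since they are $O(r^{a_{n-1}}|\sigma|)$. Hence $\theta\in\Theta$, and $\sigma=r^{a_j-a_n}v$ with $j=j(\theta)$ and $v$ bounded. On bounded intervals of $v$, the function $r^{-a_j}(\Psi-\ep\omega_s(R))$ converges in $\cC^2$ to the strictly convex function
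$$p_j\cos a_j\theta+\ep\,(\cos^2a_j\theta+a_n^2v^2)^{1/2}.$$
The constant $r^{-a_j}\omega_s(R)$ tends to $0$ or $1$ if $s\ge a_n/a_j$, and to $\infty$ otherwise. So there is exactly one arc near $\theta$ if $s\ge a_n/a_j$ and $p\in Y_\theta$, and none otherwise. The two sides of the theorem therefore have stalks of the same dimension.

\emph{Step 2.} Let $j=j(\theta)$. Locally on the real half-space $x_j\cos a_j\theta<0$, the integrand of $f_\theta$ is $O(\exp(-c|z|^{a_j}))$. Each derivative in $x$ multiplies it by at most $|z|^{a_n}$. So $f_\theta$ is Gevrey of order $a_n/a_j$ there. The binomial operators kill it, and the Euler operator sends it to a boundary term at $z=e^{\ii\theta}$, which is entire. The irregularity sheaf is supported in $x_n=0$, so the classes of the $f_\theta$ define a morphism to it from the direct sum.

\emph{Step 3.} It remains to prove injectivity on stalks. Suppose that $f=\sum c_\theta f_\theta$ is analytic at $p$, the sum being over the $\theta$ with $p\in Y_\theta$. On each ray, substitute $z^{a_n}=\pm\ii\sigma$ with $\sigma\ge1$. For a multi-index $\alpha$ and real $y$ we get
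$$\partial^\alpha f(p_1,\dots,p_{n-1},y)=h_+(y)+h_-(y),\qquad h_\pm(y)=\int_1^\infty e^{\pm\ii y\sigma}g_\pm(\sigma)\,d\sigma,$$
where, with $z_\theta=\sigma^{1/a_n}e^{\ii\theta}$,
$$g_\pm(\sigma)=\frac1{a_n\sigma}\sum_{\sin a_n\theta=\pm1}c_\theta\,z_\theta^{A\alpha-\beta}e^{\langle p,\phi(z_\theta)\rangle}.$$
The functions $h_\pm$ are holomorphic on opposite half-planes and continuous up to $\RR$. Their sum is analytic at $0$, so by Morera's theorem each of them is.

Now $g_\pm$ continues to the Riemann surface of the logarithm. It is $O(\exp(C|\sigma|^{a_{n-1}/a_n}))$ for $|\sigma|\ge1$ and bounded argument. Rotating the path of integration continues $h_\pm$ along all paths in $\CC^*$, with a bound $O(e^{|y|})$ for $|y|\ge1$ and bounded argument. Being holomorphic at $0$, $h_\pm$ is entire of exponential type. It is square integrable on $\RR$, so the Paley--Wiener theorem shows that $g_\pm$ vanishes for large $\sigma$. By analyticity $g_\pm=0$.

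The integer $A\alpha$ takes all large values, and the $z_\theta$ are distinct. A Vandermonde determinant now gives $c_\theta=0$ for all $\theta$.
\end{proof}

Put $\gamma_j=\gcd(a_j,\dots,a_n)$ if $a_j,\dots,a_n$ all have the same $2$--adic valuation, and $\gamma_j=0$ otherwise.

\begin{corollary}
The slopes of $\cM_A(\beta)$ along $\RR^n$ are the numbers $a_n/a_j$ with $j<n$ and $\gamma_{j+1}>\gamma_j$. Every smooth solution on an open subset of $\RR^n$ is Gevrey of order equal to the largest slope. If $\beta\notin\ZZ$, each slope is the exact Gevrey index of some germ of smooth solution.
\end{corollary}

\begin{proof}
Let $g=\gcd(a_j,\dots,a_n)$. The equations $e^{2\ii a_l\theta}=-1$ for $l\ge j$ hold if and only if $e^{2\ii g\theta}=-1$ and all the $a_l/g$ are odd. So they have $2\gamma_j$ solutions, and exactly $2(\gamma_{j+1}-\gamma_j)$ angles have $j(\theta)=j$. Theorem \ref{real} now gives the first two assertions.

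For the last one, integrate over the path that comes in along the ray of argument $\theta$, turns once around the unit circle and returns. The result is a solution, and it equals $(e^{-2\pi\ii\beta}-1)f_\theta$ plus an entire function.
\end{proof}

For $A=(1\;3\;9\;\cdots\;3^{n-1})$ all the $n-1$ ratios are slopes. For $A=(1\;2\;6)$, the table gives $\dim\Ext^0(\cM_A(\beta),\cQ_K(s))_p$ at a real point with $p_3=0$. All these dimensions are zero for $s<3$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $K=Y$, $s\ge3$ & $K=\RR^3$, $3\le s<6$ & $K=\RR^3$, $s\ge6$\\ \hline
$p_1\ne0,\ p_2\ne0$ & 2 & 4 & 6\\
$p_1=0,\ p_2\ne0$ & 2 & 4 & 4\\
$p_1\ne0,\ p_2=0$ & 0 & 0 & 2\\
$p_1=p_2=0$ & 0 & 0 & 0\\ \hline
\end{tabular}
\end{center}

\subsection{The case of an arbitrary matrix}

Let $A$ have any rank $d$, and let $M=M_A(\beta)$. Then $N$ is supported on the affine toric variety $V_A$, which has finitely many torus orbits, and $N$ is equivariant up to a twist. By \cite[Ch. II, \S5]{Hot} it is regular holonomic. The cohomology of $P=\Sol(N)$ is locally constant on the orbits.

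Call a set of columns \emph{homogeneous} if some linear form equals $1$ on all of them. Let $s_0(A)$ be the infimum of $\max_j\langle u,a_j\rangle$ over the $u\in\RR^d$ for which $\{a_j:\langle u,a_j\rangle\ge1\}$ is not homogeneous. For the matrices of Remark \ref{monomial}, $s_0(A)=a_n/a_{n-1}$.

\begin{theorem}\label{gkz}
Let $\beta\in\CC^d$ and $1\le s\le\infty$, and let $K$ be closed, convex and subanalytic. Then:
\begin{enumerate}
\item[i)] For all $i$ and all $p\in K$, the stalk $\Ext^i(\cM_A(\beta),\cQ_K(s))_p$ is isomorphic to
$$H_c^{i+n}\bigl(\{\xi\in V_A:\ |\xi|=R,\ \ -\ep R\le H_\ep(\xi)<-\ep\,\omega_s(R)\},P\bigr).$$
\item[ii)] $\Ext^i(\cM_A(\beta),\cQ_K(s))=0$ for $i\ge d$.
\item[iii)] $\Irr_K^{(s)}(\cM_A(\beta))=0$ for $s<s_0(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part i) follows from (E1), \eqref{ExtT} and Lemma \ref{fourier} with $w=0$. The support of $\mathcal H^j(P)$ has complex dimension at most $\min(d,n-j)$. It meets a large sphere in real dimension at most $d+n-j-1$. So the groups in i) vanish for $i\ge d$, which is ii).

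For iii), choose $s<s'<s_0(A)$. Let $\xi$ be in the dense orbit, with $|\xi|=R>1$. Then $|\xi_j|=R^{\langle u,a_j\rangle/s'}$ for some $u$ with all $\langle u,a_j\rangle\le s'$. So there is a linear form $l$, from a fixed finite list, with $l(a_j)=1$ whenever $|\xi_j|\ge R^{1/s'}$. The vector $v=(l(a_j)\xi_j)_j$ is tangent to the orbit and satisfies
\begin{equation}\label{euler}
|v-\xi|\le CR^{1/s'}.
\end{equation}
By density, such a vector exists at every point of $V_A$ with $R>1$. In particular, large spheres are transversal to the orbits.

Fix $\ep$. Let $\partial H_\ep(\xi)$ be the compact convex set of $x\in L_\ep$ with $\re\langle x,\xi\rangle=H_\ep(\xi)$. Call $\xi\in V_A$ \emph{critical} if, for some $x\in\partial H_\ep(\xi)$ and some real $\lambda$, the form $\re\langle x,\cdot\rangle$ equals $\lambda\,d|\xi|$ on the tangent space to the orbit.

The function $H_\ep-\re\langle x,\cdot\rangle$ has a minimum at $\xi$. So $dH_\ep=\lambda\,dR$ along any definable curve of critical points, off finitely many points. By definable choice, each large sphere carries finitely many critical values. They are definable functions $y(R)$, with $y'=\lambda$. Evaluating on $v$ and using \eqref{euler}, we get
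$$y(R)+O(R^{1/s'})=y'(R)\bigl(R+O(R^{1/s'})\bigr).$$
If $y\sim\gamma R^\mu$ with $\gamma\ne0$, this forces $\mu=1$ or $\mu\le1/s'$. So, for small $\ep'<\ep$ and large $R$, the interval $I=[-\ep'R,-\ep'R^{1/s}]$ contains no critical value.

Let $\xi\in V_A$ lie on the sphere, with $H_\ep(\xi)\in I$. By convex separation, there is a vector tangent to the orbit and to the sphere on which $\re\langle x,\cdot\rangle<0$ for all $x\in\partial H_\ep(\xi)$. By the torus action and transversality, it extends to a local smooth vector field tangent to the orbits and to the sphere. The inequality persists nearby, since $\partial H_\ep$ is upper semicontinuous. A partition of unity then gives a flow that preserves the orbits and along which $H_\ep$ strictly decreases.

So the set $\{\xi\in V_A:|\xi|=R,\ -\ep'R\le H_\ep<-\ep'R^{1/s}\}$ is the product of a compact set with a half-open interval. The cohomology of $P$ is constant along the intervals, so the cohomology of this set with compact supports vanishes. The transition map from $\ep$ to $\ep'$ between the groups in i) factors through it. For small $\ep$ that map is an isomorphism, and iii) follows.
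\end{proof}

\begin{remark}
For the matrices of Remark \ref{monomial}, the bound in iii) is attained both along $Y$ and along $\RR^n$. For $d\ge2$ we have not proved that it is always attained, and we do not have a combinatorial list of the slopes along $\RR^n$.
\end{remark}

\end{document}
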